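\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,algorithmic}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{fact}{Fact}
\newtheorem{assumption}{Assumption}
\newtheorem{question}{Question}
\newtheorem{remark}{Remark}
\newcommand{\eps}{\epsilon}
\newcommand{\nf}[1]{\lVert#1\rVert_{F}}
\newcommand{\norm}[1]{\lVert#1\rVert_2}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Pos}{\mathsf{Pos}}
\newcommand{\Grow}{\mathsf{Grow}}
\newcommand{\Extract}{\mathsf{Extract}}
\newcommand{\Purify}{\mathsf{Purify}}
\newcommand{\Shrink}{\mathsf{Shrink}}
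\newcommand{\Fast}{\mathsf{FastCliques}}

\title{Finding Planted Cliques against a Monotone Adversary\\ in Matrix Multiplication Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the semirandom planted clique problem of Feige and Krauthgamer. A clique is planted in $G(n,\frac12)$, and an adversary then deletes any edges outside it. Without the adversary, cliques of size $\Theta(\sqrt n)$ can be found in nearly-linear time. With the adversary, known algorithms solve a semidefinite program with $\Theta(n^2)$ constraints. We give a deterministic algorithm that uses polylogarithmically many products of $n\times n$ matrices. It runs in time $n^{\omega+o(1)}$ and polylogarithmic depth, and it succeeds within a factor $1+\eps$ of the threshold of the Lov\'asz semidefinite program. In the same time it recovers any number of disjoint planted cliques of this size. This yields an equally fast algorithm for coloring semirandom graphs with $\Theta(\sqrt n)$ colors.

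The core of the algorithm alternates two projections: it discards the negative eigenvalues of a matrix, and then it erases the diagonal and the non-edges. We prove that this converges in polylogarithmically many rounds, whatever edges were deleted. The reason is that every positive semidefinite matrix has an $\Omega(1/\log^3n)$ fraction of its squared Frobenius norm on the diagonal and the non-edges of a random graph.
\end{abstract}

\section{Introduction}

We give fast algorithms for two basic problems on semirandom graphs: finding a planted clique, and finding a planted coloring with many colors. We first describe the two problems and the obstacle they share.

\paragraph{Planted cliques and monotone adversaries.} In the planted clique problem \cite{Jer92,Kuc95}, a clique of size $k$ is added to the random graph $G(n,\frac12)$, and the task is to find it. A spectral method succeeds for $k=\Omega(\sqrt n)$ \cite{AKS98}, and no polynomial-time method is known for $k=o(\sqrt n)$. Above a constant multiple of $\sqrt n$ the problem is solvable in time nearly linear in the size of the graph \cite{DGP14,DM15}.

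These fast methods depend on precise statistics of the random graph. To test this dependence, Feige and Krauthgamer \cite{FK00} let an adversary inspect the graph and delete any edges outside the clique. The planted clique remains the largest one, so the deletions appear helpful. Yet they can cancel the excess degree of the clique vertices and create many spurious large eigenvalues. Feige and Krauthgamer showed that the Lov\'asz theta function \cite{Lov79} still finds the clique for $k\ge C\sqrt n$, with $C$ a large constant.

Their algorithm solves a semidefinite program (SDP) with one constraint for each non-edge. Interior point methods for this program handle a linear system with $\Theta(n^2)$ unknowns, and their running time exceeds $n^4$ \cite{HJS22}. To our knowledge, every algorithm known to tolerate the deletions for $k$ near $\sqrt n$ solves an SDP with at least this many constraints.

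\begin{question}\label{q:clique}
Can a planted clique of size $\Theta(\sqrt n)$ be found against a monotone adversary at roughly the cost of one eigendecomposition? Can it be found in polylogarithmic parallel time?
\end{question}

\paragraph{Semirandom coloring.} Monotone adversaries first appeared in the study of graph coloring \cite{BS95}. In the complement graph, the color classes form a partition into planted cliques, and the adversary deletes edges between classes. Semidefinite programming handles up to $\Theta(\sqrt n)$ colors in this model \cite{Coj07}. Recovering the classes one at a time would multiply the running time by their number.

\begin{question}\label{q:color}
Can all large planted cliques be recovered in the time needed to recover one?
\end{question}

The following model contains both problems.

\begin{definition}[Semirandom planted cliques]\label{def:model}
Fix a partition $\cS$ of $[n]$ into \emph{parts} of arbitrary sizes, and draw $H\sim G(n,\frac12)$. A pair of distinct vertices is \emph{internal} if it lies in one part, and \emph{crossing} otherwise. A graph $G$ on $[n]$ is \emph{admissible} if every internal pair is an edge of $G$ and every crossing edge of $G$ is an edge of $H$. The adversary sees $\cS$ and $H$ and chooses an admissible $G$. The algorithm sees only $G$.
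\end{definition}

The model of \cite{FK00} is the case in which all parts but one are singletons.

\subsection{Our results}

We answer both questions affirmatively. Let $\theta(G)$ be the Lov\'asz number of the complement of $G$, which is the SDP upper bound on the clique number of $G$. Let $\omega$ be the exponent of matrix multiplication. Currently $\omega\le\frac94$ \cite{Ope26,Li26}.

\begin{theorem}[informal, see Theorem~\ref{thm:main}]\label{thm:informal}
For each fixed $\eps>0$ there is a deterministic algorithm with running time $n^{\omega+o(1)}$ and polylogarithmic depth for which the following holds with high probability. On every admissible graph, it outputs only parts of $\cS$, and it outputs every part of size at least $\theta(H)+\eps\sqrt n$.
\end{theorem}

Juh\'asz \cite{Juh82} proved that $\theta(H)\le(2+o(1))\sqrt n$ with high probability, and Potechin and Xu \cite{PX26} recently proved that $\theta(H)=(1+o(1))\sqrt n$. So Theorem~\ref{thm:informal} recovers all planted cliques of size $(1+\eps)\sqrt n$. The Lov\'asz SDP itself does no better. If nothing is deleted, its value is at least $\theta(H)$, and a smaller clique is not an optimal solution.

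The algorithm also outputs an upper bound on the theta function of the graph that remains. This bound is valid for every input, which gives the first two of the following consequences.

\begin{theorem}[informal, see Corollaries~\ref{cor:cert}, \ref{cor:theta}, \ref{cor:sub}]\label{thm:apps}
With high probability, in time $n^{\omega+o(1)}$ one can certify that a semirandom planted clique of size $(2+\eps)\sqrt n$ is the unique maximum clique. In the same time one can approximate the theta function of $G(n,\frac12)$ within a factor $1+\eps$. A semirandom planted clique of size $k\ge n^{5/9+\eps}$ can be found in time $o(n^2)$.
\end{theorem}

\begin{remark}[Scope]
{\em For $k=\Theta(\sqrt n)$ our running time is almost linear in the input size only if $\omega=2$. We have not optimized the logarithmic factors. Our adversary only deletes edges, and we make no claim about the stronger model of Feige and Kilian \cite{FK01}, in which the graph outside the clique is arbitrary.}
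\end{remark}

\subsection{Technical overview}

For this overview, suppose at first that there is one planted clique $S$, of size $k$.

\subsubsection{Prior approaches and their limitations}

\paragraph{Spectral methods.} A matrix with bounded entries can have on the order of $n^2/k^2$ eigenvalues of magnitude $k$. After deletions, the indicator of $S$ may therefore lie in an eigenspace of nearly linear dimension, where the spectrum does not distinguish it.

\paragraph{First-order SDP solvers.} The dual of the Lov\'asz SDP undoes the deletions. It assigns values to the non-edges so as to make the largest eigenvalue small. After $t$ steps of gradient descent, the standard analysis bounds the sum of squares of the excess eigenvalues by $\widetilde O(n^2/t)$. The clique contributes only about $k^2\approx n$ to this sum. So the analysis needs polynomially many steps to isolate it, even with acceleration.

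\subsubsection{Our techniques}

\paragraph{Alternating projections.} Starting from the adjacency matrix, we repeat two operations. We replace the current matrix $X$ by its positive semidefinite part $Y$. We then erase the diagonal of $Y$ and its entries on non-edges. The first operation can only increase the Rayleigh quotient of the indicator of $S$. The second lowers it by an average of diagonal entries. Neither operation lengthens a row, so the squares of the diagonal entries erased from one row sum to at most $n$. Over $T$ rounds the clique thus loses at most $\sqrt{nT}$.

\paragraph{A random graph meets every positive semidefinite matrix.} Everything other than the clique decays quickly. Consider $m$ unit vectors and the pairs among them with correlation at least $\tau$ in absolute value. Random hyperplanes identify these pairs, up to a constant factor in $\tau$, using $O(m\log n/\tau^2)$ bits. By a union bound, a constant fraction of the pairs are non-edges of $H$, unless their number is $O(m\log n/\tau^2)$. Each pair has weight about $\tau^2$ in the squared Frobenius norm. So the exceptions weigh only $O(m\log n)$, which the diagonal covers up to a logarithm. This holds for all vectors at once, and deletions only enlarge the set of erased entries.

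\paragraph{Erasing or extracting.} The argument fails on internal pairs, which are never erased. However, if these pairs carry most of the norm, then the large entries of many rows point into planted cliques. We recover those cliques exactly and erase their rows as well. The squared Frobenius norm then drops by a factor $1-\Omega(1/\log^3n)$ in every round, for any number of planted cliques. After $T=O(\log^4n)$ rounds the matrix is nearly zero. Every clique that would have survived must already have been extracted.

\paragraph{Removing the logarithms.} The loss $\sqrt{nT}$ is too large by a polylogarithmic factor. Gradient descent can gain such a factor in polylogarithmically many steps. We use it to find a starting matrix in which all but a few rows are short. The few remaining vertices induce a small graph, whose adjacency matrix has short rows too.

\subsection{Related work}

\paragraph{Semirandom graphs.} In the model of \cite{FK01}, SDP-based algorithms list-decode cliques of size $\widetilde O(n^{2/3})$ \cite{MMT20} and $n^{1/2+\eps}$ \cite{BKS23}. The greedy algorithm of \cite{BBKS24} reaches $O(\sqrt n\log^2n)$ in time $O(n^{\omega+1/2})$. It allows an arbitrary graph outside the clique, but it does not tolerate deletions of edges that leave the clique. For the fully random model, recent work of Kunisky and Mao \cite{KM26} improves the running time at small multiples of $\sqrt n$. Fast algorithms that tolerate monotone adversaries are known for other problems, including matrix completion \cite{CG18} and sparse recovery \cite{KLL23}.

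\paragraph{Orthogonal representations.} Unit vectors that are orthogonal across the non-edges of $G(n,\frac12)$ must span $\Omega(n/\log n)$ dimensions \cite{ABG20}; see \cite{GRW18} for finite fields. When all parts are singletons, our Proposition~\ref{prop:drop} is a form of this statement that tolerates approximate orthogonality, at the cost of logarithmic factors.

\paragraph{Techniques.} The hyperplane sketch is from \cite{GW95,Cha02}. Counting large-margin sign patterns by random projection is standard in learning theory \cite{AV06,BES02}. Alternating between the positive semidefinite cone and entrywise constraints is a classical numerical method \cite{Hig02}. A matrix potential that falls in every round, with clustering steps interleaved, is used for list-decodable mean estimation in \cite{DKK22}.

\subsection{Organization}

Section~\ref{sec:prelim} fixes notation and proves the properties of $H$ that we need. Section~\ref{sec:warm} analyzes alternating projections and recovers cliques of size $O(\sqrt n\log^2n)$. Section~\ref{sec:main} proves Theorem~\ref{thm:informal}, and Section~\ref{sec:apps} proves Theorem~\ref{thm:apps}.

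\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

\paragraph{General notation.} Logarithms are natural unless a base is shown. We fix a rational $\eps\in(0,1]$ and take $n$ sufficiently large. ``With high probability'' means with probability $1-o(1)$, uniformly in $\cS$. The notation $\widetilde O$ hides powers of $\log n$. A running time $n^{\omega+o(1)}$ means $O(n^{\omega+\eta})$ for any fixed $\eta>0$.

\paragraph{Matrices.} For a symmetric matrix $X$, we write $X_i$ for its $i$th row and $X[U]$ for a principal submatrix. The matrix $X_+$ is obtained by setting the negative eigenvalues of $X$ to zero. In the Frobenius norm, $X_+$ and $X-X_+$ are the projections of $X$ onto the positive and negative semidefinite cones, so both are $1$-Lipschitz in $X$. We write $\circ$ for the entrywise product and $J$ for the all-ones matrix. A matrix indexed by a subset of $[n]$ is padded with zeros when needed.

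\paragraph{Graphs.} The input graph $G$ has $0$--$1$ adjacency matrix $A$. The set $N[j]$ consists of $j$ and its neighbors in $G$. For $F\subseteq[n]$, the matrix $A_F$ is $A$ with the rows and columns in $F$ set to zero. Let $\cD(G)$ be the set of matrices $Z\succeq0$ of trace one that vanish on the non-edges of $G$. Then \cite{Lov79}
\begin{equation}\label{eq:theta}
\theta(G)=\max_{Z\in\cD(G)}\ip JZ=\min\{\lambda_{\max}(W): W=W^\top,\ W_{ij}=1\text{ if }i=j\text{ or }ij\in E(G)\}.
\end{equation}
A graph without vertices has $\theta=0$. By the first formula, $\theta(G)$ is at least the size of any clique of $G$, and it does not increase when we pass to a subgraph.

\subsection{Technical tools}

\begin{fact}\label{fact:sub}
If $U,U'$ partition the vertices of $G$, then $\theta(G)\le\theta(G[U])+\theta(G[U'])$.
\end{fact}
\begin{proof}
Let $Z\in\cD(G)$ be the Gram matrix of vectors $z_i$, and let $t=\sum_{i\in U}\norm{z_i}^2$. Then $\norm{\sum_iz_i}\le\sqrt{t\,\theta(G[U])}+\sqrt{(1-t)\,\theta(G[U'])}$. Apply Cauchy--Schwarz.
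\end{proof}

\begin{fact}\label{fact:block}
If $Y\succeq0$ and $U_0,\dots,U_L$ partition $[n]$, then $\nf Y^2\le(L+1)\sum_s\nf{Y[U_s]}^2$.
\end{fact}
\begin{proof}
Write $Y=V^\top V$, and let $V_s$ consist of the columns of $V$ in $U_s$. Then $\nf Y=\nf{\sum_sV_sV_s^\top}\le\sum_s\nf{Y[U_s]}$. Apply Cauchy--Schwarz.
\end{proof}

We compute positive parts with the Newton--Schulz iteration \cite{Hig08}. Let $\xi:=n^{-10}$.

\begin{lemma}\label{lem:pos}
Given a symmetric $X$ with $O(\log n)$-bit entries and $\nf X\le n^3$, one can compute a matrix $Y=\Pos(X)$ with $X_+\preceq Y\preceq X_++\xi I$, using $O(\log n)$ matrix products at $O(\log n)$ bits of precision. In particular,
\begin{equation}\label{eq:pos}
Y\succeq0,\qquad Y\succeq X,\qquad \nf{Y-X_+}\le\xi\sqrt n,\qquad \norm{Y_i}\le\norm{X_i}+\xi\ \text{ for all }i.
\end{equation}
\end{lemma}
\begin{proof}
The odd polynomial $h(x)=(3x-x^3)/2$ maps $[0,1]$ into itself. It satisfies $h(x)\ge\frac{11}8x$ on $[0,\frac12]$ and $1-h(x)\le\frac34(1-x)$ on $[\frac12,1]$. Apply $h$ to $X/n^3$ a total of $O(\log n)$ times, and call the result $E$. Considering each eigenvalue separately shows that $X(I+E)/2$ is within $\xi/4$ of $X_+$ in operator norm. The map $h$ is $8$-Lipschitz on matrices of operator norm at most $2$. So symmetric rounding to $O(\log n)$ bits adds error at most $\xi/4$. We output the result plus $\frac\xi2I$. The last bound in \eqref{eq:pos} follows from $X_+^2\preceq X^2$.
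\end{proof}

\subsection{Regularity of the random graph}

Given unit vectors $(u_i)_{i\in U}$ with $U\subseteq[n]$, write $\rho_{ij}=\ip{u_i}{u_j}$. For a set $\cP$ of unordered pairs of distinct vertices, let $N_\cP(\tau)$ count the pairs $ij\in\cP$ inside $U$ with $|\rho_{ij}|\ge\tau$. The next lemma is our main probabilistic tool.

\begin{lemma}\label{lem:sketch}
Fix $\cP$, and let $\Gamma$ contain each pair of $\cP$ independently with probability $\frac12$. There is an absolute constant $C_0$ such that the following holds with probability at least $1-\frac1n$. For every $U\subseteq[n]$, all unit vectors $(u_i)_{i\in U}$ and every $\tau\in(0,1]$,
\begin{equation}\label{eq:count}
N_\cP(\tau)\le3N_\Gamma(\tau/4)+C_0\,|U|\,\frac{\log n}{\tau^2}.
\end{equation}
\end{lemma}
\begin{proof}
A \emph{sketch} consists of a set $U$ of size $m\ge1$, an integer $q\ge1$, and strings $z_i\in\{\pm1\}^q$ for $i\in U$. It defines the set $\cB$ of pairs $ij\in\cP$ inside $U$ with
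\[
\tfrac1q|\ip{z_i}{z_j}|\ge\tfrac12\tau_q,\qquad\text{where }\tau_q:=\sqrt{384\log n/q}.
\]
For a fixed sketch, $\mathbb E\,e^{-|\cB\cap\Gamma|}=((1+e^{-1})/2)^{|\cB|}\le e^{-|\cB|/3}$. By Markov's inequality, the bound
\begin{equation}\label{eq:B}
|\cB|\le3|\cB\cap\Gamma|+6m(q+\log n)
\end{equation}
fails with probability at most $e^{-2mq}n^{-2m}$. There are at most $n^m2^{mq}$ sketches with given $m$ and $q$, and $\sum_{m,q\ge1}n^{-m}(2/e^2)^{mq}\le\frac1n$. So we may assume that \eqref{eq:B} holds for every sketch.

Now let the vectors and $\tau$ be given. Set $q=\lceil384\log n/\tau^2\rceil$, so that $\frac23\tau\le\tau_q\le\tau$. Let $z_i$ list the signs of the inner products of $u_i$ with $q$ independent standard Gaussian vectors. Then $\frac1q\ip{z_i}{z_j}$ has mean $\frac2\pi\arcsin\rho_{ij}$, whose absolute value lies between $\frac2\pi|\rho_{ij}|$ and $|\rho_{ij}|$. By Hoeffding's inequality, it deviates from this mean by more than $\tau_q/8$ with probability at most $2e^{-q\tau_q^2/128}=2n^{-3}$. Fix an outcome in which no pair deviates this much.

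A pair of $\cP$ with $|\rho_{ij}|\ge\tau$ then lies in $\cB$, because $\frac2\pi-\frac18>\frac12$. A pair of $\cB$ has $|\rho_{ij}|\ge\frac38\tau_q\ge\tau/4$. Hence \eqref{eq:B} implies \eqref{eq:count}.
\end{proof}

From now on, $\ell:=\lceil24\log n\rceil$, the set $\cP$ consists of all crossing pairs, and $\Gamma$ consists of the crossing pairs that are not edges of $H$. Every pair in $\Gamma$ is a non-edge of every admissible graph. Our analysis uses only the following properties, in which $C_1$ is an absolute constant.

\begin{assumption}\label{ass}
The graph $G$ is admissible, and $H$ satisfies the following.
\begin{enumerate}
\item[(a)] If $|P|,|Q|\ge\ell$ and no part meets both $P$ and $Q$, then $H$ has fewer than $\frac34|P||Q|$ edges between $P$ and $Q$.
\item[(b)] If $S$ is a part with $|S|\ge\ell$, then each $j\notin S$ has fewer than $\frac34|S|$ neighbors in $S$.
\item[(c)] Inequality \eqref{eq:count} holds for all $U$, all unit vectors and all $\tau\in(0,1]$.
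\item[(d)] We have $\theta(H)\le3\sqrt n$. Some minimizer $W$ in \eqref{eq:theta} for $H$ satisfies $\nf W^2\le C_1n^2\log^2n$ and $\sum(1-W_{ij})^2\le n^{1.7}$. The sum is over ordered internal pairs in parts of size at most $n^{0.6}$.
\end{enumerate}
\end{assumption}

\begin{lemma}\label{lem:whp}
For every $\cS$, properties (a)--(d) hold with high probability.
\end{lemma}
\begin{proof}
By averaging over subsets, it suffices to prove (a) when $|P|=|Q|=\ell$. Hoeffding's inequality bounds the failure probability by $n^{2\ell}e^{-\ell^2/8}\le n^{-\ell}$. It bounds the failure probability of (b) by $n^2e^{-\ell/8}\le\frac1n$. Property (c) is Lemma~\ref{lem:sketch}.

For (d), write $\theta=\theta(H)$. With high probability $1<\theta\le3\sqrt n$ \cite{Juh82}. The minimizers in \eqref{eq:theta} form a closed convex set. Let $W$ be its unique element of least Frobenius norm. The matrix $(\theta I-W)/(\theta-1)$ is a Gram matrix of unit vectors, with $\rho_{ij}=-W_{ij}/(\theta-1)$ for $i\neq j$. Apply Lemma~\ref{lem:sketch} with the set of all pairs in place of $\cP$ and $E(H)$ in place of $\Gamma$. Integrate \eqref{eq:count} against $2\tau\,d\tau$ over $[n^{-1/2},1]$, and use the trivial bound $n^2/2$ for smaller $\tau$. This gives
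\[
\sum_{i<j}\rho_{ij}^2\le\frac n2+48\sum_{ij\in E(H)}\rho_{ij}^2+C_0n\log^2n.
\]
Multiply by $(\theta-1)^2\le9n$ and recall that $W_{ij}=1$ on edges. We conclude that the event $\mathcal E=\{\nf W^2\le C_1n^2\log^2n\}$ has high probability.

The choice of $W$ commutes with relabeling the vertices, and $\mathcal E$ is invariant under relabeling. Hence $\mathbb E[W_{ij}^2\mathbf 1_{\mathcal E}]\le2C_1\log^2n$ for all $i\ne j$. The sum in (d) ranges over a fixed set of at most $n^{1.6}$ pairs. Markov's inequality completes the proof.
\end{proof}

\section{Warmup: cliques of size $\sqrt n\log^2n$}\label{sec:warm}

This section develops $\Purify$, our alternating projection routine. It calls a subroutine $\Extract$, which takes a positive semidefinite matrix and returns a collection of cliques. Section~\ref{ssec:purify} analyzes $\Purify$ given a guarantee for $\Extract$, and Section~\ref{ssec:extract} proves that guarantee.

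\subsection{Reducing $\Purify$ to $\Extract$}\label{ssec:purify}

The guarantee says that every round makes progress.

\begin{proposition}\label{prop:drop}
There is an absolute constant $C_2$ such that the following holds under Assumption~\ref{ass}, with $K:=C_2\log^3n$. For every $Y\succeq0$, each set returned by $\Extract(Y)$ is a part. If $F\subseteq[n]$ contains all of the returned sets, then
\[
\nf{A_F\circ Y}^2\le\Big(1-\frac1K\Big)\nf Y^2.
\]
\end{proposition}

Our algorithms maintain one collection $\cF$ of extracted cliques, initially empty, and $F$ always denotes its union. Let $T:=\lceil4K\log n\rceil$.

\begin{algorithm}[ht]
\caption{$\Purify(X_0)$}
\begin{algorithmic}[1]
\STATE \textbf{Input:} a symmetric $n\times n$ matrix $X_0$ with $\nf{X_0}\le n^2$
\STATE \textbf{Output:} an enlarged $\cF$, and a number $b$ with $\ip{X_0}Z\le b$ for all $Z\in\cD(G-F)$
\FOR{$t=1,\dots,T$}
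\STATE $Y_t\gets\Pos(X_{t-1})$
\STATE $\cF\gets\cF\cup\Extract(Y_t)$
\STATE $X_t\gets A_F\circ Y_t$
\ENDFOR
\RETURN $b\gets\big\lceil\nf{X_T}+\max_i\sum_t(Y_t)_{ii}\big\rceil$
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:purify}
On every graph $G$, $\Purify$ meets its output specification. Suppose also that Assumption~\ref{ass} holds and that all rows of $X_0$ have norm at most $r\le\sqrt n$. Then $b\le r\sqrt T+3$.
\end{lemma}
\begin{proof}
Let $Z\in\cD(G-F)$ for the final $F$. Each $X_t$ has zero diagonal and agrees with $Y_t$ on the edges of $G-F$. Since $Y_t\succeq X_{t-1}$,
\[
\ip{X_t}Z=\ip{Y_t}Z-\sum_iZ_{ii}(Y_t)_{ii}\ge\ip{X_{t-1}}Z-\sum_iZ_{ii}(Y_t)_{ii}.
\]
Sum over $t$. The numbers $Z_{ii}$ form a probability vector, and $\ip{X_T}Z\le\nf{X_T}$. Hence $\ip{X_0}Z\le b$.

We now bound the two terms of $b$. Proposition~\ref{prop:drop} and \eqref{eq:pos} give
\[
\nf{X_t}\le e^{-1/(2K)}\big(\nf{X_{t-1}}+\xi\sqrt n\big).
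\]
Since $\nf{X_0}\le n$, we obtain $\nf{X_T}\le n^{-1}+T\xi\sqrt n\le1$.

Next fix $i$, and define $a_t\ge0$ by $a_t^2=\norm{(X_t)_i}^2+\sum_{s\le t}(Y_s)_{ii}^2$. Because the diagonal is erased,
\[
\norm{(X_t)_i}^2+(Y_t)_{ii}^2\le\norm{(Y_t)_i}^2\le\big(\norm{(X_{t-1})_i}+\xi\big)^2.
\]
Therefore $a_t\le a_{t-1}+\xi$, and $a_T\le r+T\xi$. By Cauchy--Schwarz, $\sum_t(Y_t)_{ii}\le a_T\sqrt T\le r\sqrt T+1$.
\end{proof}

\subsection{Implementation of $\Extract$}\label{ssec:extract}

$\Extract$ reads candidate sets from the large entries of each row. It completes them with the operation
\[
\Grow(P):=\{j\in[n]:|N[j]\cap P|\ge0.9|P|\},
\]
which always uses the whole input graph. Let $L:=\lceil\log_2n\rceil$ and $\cT:=\{2^{-1},\dots,2^{-L}\}$.

\begin{algorithm}[ht]
\caption{$\Extract(Y)$}
\begin{algorithmic}[1]
\STATE \textbf{Input:} $Y\succeq0$
\STATE \textbf{Output:} a collection of cliques of $G$
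\STATE $y\gets\max_iY_{ii}$, and $U_s\gets\{i:2^{-s}y<Y_{ii}\le2^{1-s}y\}$ for $s\in[L]$
\FOR{$s\in[L]$, $i\in U_s$ and $\tau\in\cT$}
\STATE $P_{i,\tau}\gets\{j\in U_s\setminus\{i\}:Y_{ij}^2\ge\tau^2Y_{ii}Y_{jj}\}$
\STATE $Q\gets\Grow(\Grow(P_{i,\tau}))$
\STATE Accept $Q$ if it is a clique, $|Q|\ge10\ell$, and $\Grow(Q)=Q$
\ENDFOR
\RETURN the accepted sets
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:grow}
Under Assumption~\ref{ass}, let $S$ be a part. If $|P|\ge10\ell$ and $|P\cap S|\ge0.9|P|$, then $\Grow(\Grow(P))=S$. Moreover, a set passes the test in Line 7 if and only if it is a part of size at least $10\ell$.
\end{lemma}
\begin{proof}
The set $P'=\Grow(P)$ contains $S$. Each vertex of $P'\setminus S$ has at least $0.8|P|$ neighbors in $P\cap S$. Property (a), applied to $P\cap S$ and $P'\setminus S$, forces $|P'\setminus S|<\ell$. Since $|S|\ge9\ell$, we get $|S|\ge0.9|P'|$, and so $\Grow(P')\supseteq S$. For $j\notin S$, property (b) gives
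\[
|N[j]\cap P'|<\tfrac34|S|+\ell<0.9|P'|.
\]
Thus $\Grow(P')=S$.

A part of size at least $10\ell$ passes the test by (b). Conversely, suppose $Q$ passes. By (a), the clique $Q$ cannot be split into two sets of size at least $\ell$ with no part meeting both. If every part met $Q$ in fewer than $\ell$ vertices, then collecting parts one at a time would give a side of size in $[\ell,2\ell)$, and hence such a split. So some part $S$ has $|Q\cap S|\ge\ell$, and therefore $|Q\setminus S|<\ell$. The first claim now gives $Q=\Grow(\Grow(Q))=S$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:drop}]
The returned sets are parts by Lemma~\ref{lem:grow}. Let $\Delta:=\nf Y^2-\nf{A_F\circ Y}^2$ be the erased mass. It is at least each of
\begin{equation}\label{eq:three}
\sum_iY_{ii}^2,\qquad\sum_{ij\in\Gamma}Y_{ij}^2,\qquad\sum_{i\in F}\norm{Y_i}^2.
\end{equation}
We must show that $\nf Y^2=O(\log^3n)\,\Delta$.

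\emph{One bucket.} Fix a nonempty $U=U_s$ with $s\in[L]$. Let $m=|U|$ and $a=2^{-s}y$. For $i,j\in U$, the numbers $\rho_{ij}=Y_{ij}/\sqrt{Y_{ii}Y_{jj}}$ are inner products of unit vectors, and
\begin{equation}\label{eq:scale}
a^2\rho_{ij}^2\le Y_{ij}^2\le4a^2\rho_{ij}^2,\qquad ma^2\le\sum_{i\in U}Y_{ii}^2.
\end{equation}
Let $i\in U\setminus F$, and let $S(i)$ be its part. We claim that for each $\tau\in\cT$,
\begin{equation}\label{eq:impure}
|P_{i,\tau}|\le12\ell+10\,|P_{i,\tau}\setminus S(i)|.
\end{equation}
Otherwise $P_{i,\tau}$ has more than $12\ell$ elements, and at least nine tenths of them lie in $S(i)$. Then $|S(i)|\ge10\ell$, and Lemma~\ref{lem:grow} shows that $S(i)$ is returned. This contradicts $i\notin F$.

Sum \eqref{eq:impure} over $i$. Each crossing pair is counted at most twice, so property (c) gives
\begin{equation}\label{eq:level}
\sum_{i\in U\setminus F}|P_{i,\tau}|\le12\ell m+20N_\cP(\tau)\le60N_\Gamma(\tau/4)+O\Big(\frac{m\log n}{\tau^2}\Big).
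\end{equation}
Every $\rho\in[-1,1]$ satisfies
\[
\rho^2\le n^{-2}+4\sum_{\tau\in\cT,\ \tau\le|\rho|}\tau^2\qquad\text{and}\qquad\sum_{\tau\in\cT,\ \tau\le4|\rho|}\tau^2\le22\rho^2.
\]
Multiplying \eqref{eq:level} by $4\tau^2$ and summing over $\cT$ therefore yields
\[
\sum_{i\in U\setminus F}\ \sum_{j\in U\setminus\{i\}}\rho_{ij}^2=O\Big(\sum_{ij\in\Gamma,\ i,j\in U}\rho_{ij}^2+m\log^2n\Big).
\]
We convert back to $Y$ with \eqref{eq:scale}, and add the diagonal and the rows in $F$:
\begin{equation}\label{eq:bucket}
\nf{Y[U]}^2\le\sum_{i\in U\cap F}\norm{Y_i}^2+O\Big(\sum_{ij\in\Gamma,\ i,j\in U}Y_{ij}^2+\log^2n\sum_{i\in U}Y_{ii}^2\Big).
\end{equation}

\emph{Combining the buckets.} Let $U_0$ be the set of vertices in no bucket. Their diagonal entries are at most $y/n$. Hence $\nf{Y[U_0]}^2\le(\operatorname{Tr}Y[U_0])^2\le y^2\le\Delta$. Together with \eqref{eq:three} and \eqref{eq:bucket}, this gives $\sum_{s=0}^L\nf{Y[U_s]}^2=O(\log^2n)\,\Delta$. Fact~\ref{fact:block} completes the proof.
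\end{proof}

\subsection{Full warmup algorithm}

One call to $\Purify$ already comes within a factor $O(\log^2n)$ of the final threshold.

\begin{corollary}\label{cor:warm}
Under Assumption~\ref{ass}, after $\Purify(A+I)$ the collection $\cF$ consists of parts. It includes every part of size greater than $\sqrt{nT}+3=O(\sqrt n\log^2n)$.
\end{corollary}
\begin{proof}
For $Z\in\cD(G-F)$ we have $\ip{A+I}Z=\ip JZ$. Lemma~\ref{lem:purify} with $r=\sqrt n$ gives $\theta(G-F)\le\sqrt{nT}+3$. By Proposition~\ref{prop:drop}, $\cF\subseteq\cS$. So any part outside $\cF$ is a clique of $G-F$, and its size is at most $\theta(G-F)$.
\end{proof}

\section{Reaching the semidefinite threshold}\label{sec:main}

By Lemma~\ref{lem:purify}, $\Purify$ loses only $\frac\eps5\sqrt n+3$ if its input has rows of norm at most
\[
r:=\frac\eps5\sqrt{\frac nT}.
\]
Section~\ref{ssec:shrink} constructs a matrix in which most rows are this short. Section~\ref{ssec:full} gives the full algorithm, and Section~\ref{ssec:time} bounds its cost.

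\subsection{Shrinking the rows by gradient descent}\label{ssec:shrink}

Let $T':=\lceil4C_1n^2\log^2n/r^4\rceil=O(\eps^{-4}\log^{10}n)$.

\begin{algorithm}[ht]
\caption{$\Shrink(V,R)$}
\begin{algorithmic}[1]
\STATE \textbf{Input:} $V\subseteq[n]$ and an integer $R\in[0,4\sqrt n]$
\STATE \textbf{Output:} a matrix $Y$ indexed by $V$, with $\ip YZ\ge\ip JZ-R$ for all $Z\in\cD(G[V])$
\STATE $M_0\gets(A+I-RI)[V]$, and $\bar A\gets(J-I-A)[V]$
\FOR{$t=0,\dots,T'-1$}
\STATE $M_{t+1}\gets M_t-\bar A\circ\Pos(M_t)$
\ENDFOR
\RETURN $Y\gets\Pos(M_{T'})$
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:shrink}
On every graph $G$, $\Shrink$ meets its output specification, and $\nf Y=O(n)$. Suppose also that Assumption~\ref{ass} holds, that $V$ is a union of parts of size at most $n^{0.6}$, and that $R\ge\theta(H)$. Then $\nf Y\le r^2$.
\end{lemma}
\begin{proof}
Let $\mathcal A$ be the affine space of symmetric matrices that agree with $M_0$ on the diagonal and on the edges of $G[V]$. All iterates lie in $\mathcal A$. So for $Z\in\cD(G[V])$ we have $\ip YZ\ge\ip{M_{T'}}Z=\ip JZ-R$.

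\emph{The exact iteration.} First replace $\Pos(M)$ by $M_+$. The function $f(M)=\frac12\nf{M_+}^2$ is half the squared distance to the negative semidefinite cone. It is convex, and its gradient $M_+$ is $1$-Lipschitz. Let $D_t=\bar A\circ(M_t)_+$. For any $M^*\in\mathcal A$, smoothness and convexity give
\[
f(M_{t+1})\le f(M_t)-\tfrac12\nf{D_t}^2,\qquad f(M_t)-f(M^*)\le\ip{D_t}{M_t-M^*}.
\]
Adding these shows that $2f(M_{t+1})-2f(M^*)\le\nf{M_t-M^*}^2-\nf{M_{t+1}-M^*}^2$. Since $f(M_t)$ is nonincreasing, summing over $t$ gives
\begin{equation}\label{eq:gd}
\nf{(M_{T'})_+}^2\le\nf{M^*_+}^2+\frac{\nf{M_0-M^*}^2}{T'}.
\end{equation}
Monotonicity also gives $\nf{(M_t)_+}\le\nf{M_0}\le5n$. Hence $\nf{M_t}=O(nT')$, as Lemma~\ref{lem:pos} requires.

\emph{Rounding errors.} On $\mathcal A$, the exact update replaces the free entries of $M$ by those of $M-M_+$. It is therefore $1$-Lipschitz. By \eqref{eq:pos}, the computed $Y$ is within $(T'+1)\xi\sqrt n\le1$ of the exact $(M_{T'})_+$ in Frobenius norm. In particular $\nf Y=O(n)$.

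\emph{The comparison point.} Take $W$ from property (d). Obtain $M^*$ from $(W-RI)[V]$ by changing the entries on internal pairs to $1$. Every crossing edge of $G$ is an edge of $H$, where $W$ equals $1$. So $M^*\in\mathcal A$. Since $W-RI\preceq0$, property (d) gives
\[
\nf{M^*_+}^2\le\nf{M^*-(W-RI)[V]}^2\le n^{1.7}.
\]
The matrix $M^*-M_0$ agrees with $W$ on the non-edges of $G[V]$ and vanishes elsewhere. So $\nf{M_0-M^*}^2\le C_1n^2\log^2n$. The right side of \eqref{eq:gd} is thus at most $n^{1.7}+r^4/4\le r^4/2$. We conclude that $\nf Y\le r^2/\sqrt2+1\le r^2$.
\end{proof}

\subsection{Full algorithm}\label{ssec:full}

The algorithm does not know $\theta(H)$, so it tries $O(1/\eps)$ values of $R$.

\begin{algorithm}[ht]
\caption{$\Fast(G,\eps)$}
\begin{algorithmic}[1]
\STATE \textbf{Input:} a graph $G$ on $[n]$, and $\eps\in(0,1]$
\STATE \textbf{Output:} a collection $\cF$ of cliques with union $F$, and a number $B\ge\theta(G-F)$
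\STATE $\cF\gets\emptyset$, and run $\Purify(A+I)$
\STATE $V\gets[n]\setminus F$
\FOR{each multiple $R\in[0,4\sqrt n]$ of $\lfloor\eps\sqrt n/2\rfloor$}
\STATE $Y\gets\Shrink(V,R)$, and $U\gets\{i\in V:\norm{Y_i}>r\}$
\STATE $X\gets$ the block diagonal matrix with blocks $(A+I)[U]$ and $Y[V\setminus U]$
\STATE $b_R\gets\Purify(X)$
\ENDFOR
\RETURN $\cF$ and $B\gets\min_R(R+2b_R)$
\end{algorithmic}
\end{algorithm}

\begin{proposition}\label{prop:correct}
On every graph $G$, $\Fast$ meets its output specification. Under Assumption~\ref{ass}, $\cF\subseteq\cS$ and $B<\theta(H)+\eps\sqrt n$.
\end{proposition}
\begin{proof}
Fix $R$, and let $F$ be the final union. Since $F$ only grows, Lemma~\ref{lem:purify} gives $\ip XZ\le b_R$ for all $Z\in\cD(G-F)$. If $Z$ is supported on $U$, then $\ip XZ=\ip JZ$. If $Z$ is supported on $V\setminus U$, then $\ip XZ\ge\ip JZ-R$ by Lemma~\ref{lem:shrink}. Hence
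\[
\theta(G[U\setminus F])\le b_R,\qquad\theta(G[V\setminus(U\cup F)])\le R+b_R.
\]
Fact~\ref{fact:sub} gives $\theta(G-F)\le R+2b_R$.

Now suppose Assumption~\ref{ass} holds. Then $\cF\subseteq\cS$ by Proposition~\ref{prop:drop}. By Corollary~\ref{cor:warm}, $V$ is a union of parts of size at most $n^{0.6}$. Since $\theta(H)\le3\sqrt n$, some iteration has $\theta(H)\le R\le\theta(H)+\eps\sqrt n/2$. In that iteration $\nf Y\le r^2$ by Lemma~\ref{lem:shrink}, and so $|U|\le r^2$. The rows of $(A+I)[U]$ therefore have norm at most $r$. So do the rows of $Y[V\setminus U]$, by the definition of $U$. Lemma~\ref{lem:purify} gives $b_R\le\frac\eps5\sqrt n+3$. Hence $B\le\theta(H)+0.9\eps\sqrt n+6<\theta(H)+\eps\sqrt n$.
\end{proof}

\subsection{Runtime analysis}\label{ssec:time}

\begin{lemma}\label{lem:time}
$\Fast$ uses $O(\eps^{-5}\log^{11}n)$ products of $n\times n$ matrices with $O(\log n)$-bit entries. Its remaining steps take $\widetilde O(n^2)$ work and polylogarithmic depth.
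\end{lemma}
\begin{proof}
Consider a call to $\Extract$ and one value of $\tau$. Store the sets $P_{i,\tau}$ as the rows of a $0$--$1$ matrix. Its product with $A+I$ lists all the numbers $|N[j]\cap P_{i,\tau}|$, so one product applies $\Grow$ to all the sets. A set $Q$ is a clique exactly when $|N[j]\cap Q|=|Q|$ for all $j\in Q$. Thus three products carry out Lines 6 and 7, and $\Extract$ uses $O(\log n)$ products. So does $\Pos$.

There are $O((T+T')/\eps)$ calls to these two routines. Each call is accompanied by entrywise operations, row sums and the removal of duplicate sets by sorting. These take $\widetilde O(n^2)$ work and polylogarithmic depth.
\end{proof}

Recursive bilinear algorithms compute each product in $n^{\omega+o(1)}$ work and polylogarithmic depth. We can now state our main result.

\begin{theorem}\label{thm:main}
Fix $\eps\in(0,1]$. The deterministic algorithm $\Fast$ runs in time $n^{\omega+o(1)}$ and polylogarithmic depth. On every graph $G$, it returns a collection $\cF$ of cliques with union $F$ and a number $B\ge\theta(G-F)$. For every partition $\cS$, with high probability over $H$, the following hold for all admissible $G$:
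\[
\cF\subseteq\cS,\qquad B<\theta(H)+\eps\sqrt n,\qquad\cF\supseteq\{S\in\cS:|S|\ge\theta(H)+\eps\sqrt n\}.
\]
\end{theorem}
\begin{proof}
Lemma~\ref{lem:whp}, Proposition~\ref{prop:correct} and Lemma~\ref{lem:time} give everything except the last inclusion. For that, note that a part outside $\cF$ is a clique of $G-F$, so its size is at most $B$.
\end{proof}

\section{Applications}\label{sec:apps}

Let $c\le2$ be a constant such that $\theta(H)\le(c+o(1))\sqrt n$ with high probability. One may take $c=2$ by \cite{Juh82}, or $c=1$ by \cite{PX26}. Statements about admissible graphs hold with high probability against every adversary.

\subsection{Coloring and certification}

\begin{corollary}\label{cor:color}
Suppose all parts have size at least $(c+\eps)\sqrt n$. Then the planted coloring of the complement of $G$, which may use up to $\sqrt n/(c+\eps)$ colors, can be recovered in time $n^{\omega+o(1)}$.
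\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:main} with $\eps/2$.
\end{proof}

\begin{corollary}\label{cor:cert}
Suppose $\cS$ consists of singletons and one part $S$ of size $k\ge(2c+\eps)\sqrt n$. In time $n^{\omega+o(1)}$ one can find $S$ and certify that it is the unique maximum clique of $G$.
\end{corollary}
\begin{proof}
Theorem~\ref{thm:main} with $\eps/4$ returns $\cF=\{S\}$ and a bound $B\ge\theta(G-S)$. Let $d$ be the largest number of neighbors in $S$ of a vertex outside $S$. In any graph, a clique that is not contained in $S$ has size at most $d+B$. So it suffices to check that $d+B<k$. With high probability $d\le k/2+\sqrt{k\log n}=(\frac12+o(1))k$, by Hoeffding's inequality. Also $B\le(c+\eps/4+o(1))\sqrt n\le(\frac12-\Omega(\eps))k$.
\end{proof}

\begin{corollary}\label{cor:theta}
In time $n^{\omega+o(1)}$ and polylogarithmic depth, one can compute a number $B\ge\theta(H)$ that satisfies $B\le(1+\eps)\theta(H)$ with high probability over $H\sim G(n,\frac12)$.
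\end{corollary}
\begin{proof}
Run $\Fast(H,\eps/3)$. Report $B$ if $\cF$ is empty, and $n$ otherwise. The reported number is always at least $\theta(H)$. Apply Theorem~\ref{thm:main} to the partition into singletons. Accepted sets have size at least $10\ell$, so with high probability $\cF=\emptyset$ and $B<\theta(H)+\frac\eps3\sqrt n$. Finally, $\theta(H)\theta(\bar H)\ge n$ for every graph \cite{Lov79}, and the complement $\bar H$ is distributed as $H$. So $\theta(H)\ge\sqrt n/3$ with high probability.
\end{proof}

\subsection{Larger cliques in sublinear time}

For larger cliques we subsample the vertices and then complete the clique, as is done for the fully random model in \cite{MAC20}.

\begin{corollary}\label{cor:sub}
Suppose $\cS$ consists of singletons and one part $S$ of known size $k\ge(c+\eps)\sqrt n$. Given query access to $A$, a randomized algorithm finds $S$ with high probability in time
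\[
\widetilde O\big((n/k)^{2\omega+o(1)}+n\big).
\]
Since $\omega\le\frac94$, this is $o(n^2)$ when $k\ge n^{5/9+\eps}$.
\end{corollary}
\begin{proof}
Let $m=\lceil(n/k)^2\log^2n\rceil$. If $m\ge n$, apply Theorem~\ref{thm:main} directly. Otherwise choose a uniformly random set $V'$ of $m$ vertices. With high probability,
\[
|S\cap V'|\ge\frac{km}{2n}\ge\tfrac12\sqrt m\log n\ge\tfrac12\log^2n.
\]
The graph $G[V']$ is admissible for $H[V']\sim G(m,\frac12)$, and $m\to\infty$. So Theorem~\ref{thm:main} recovers $S\cap V'$ in time $m^{\omega+o(1)}$.

Let $P$ consist of the first $\lceil2\log_2n\rceil$ elements of $S\cap V'$. This set is independent of $H$. With probability at least $1-\frac1n$, no vertex outside $S$ is adjacent in $H$ to all of $P$. In that case $S=\{j:P\subseteq N[j]\}$, which we compute with $O(n\log n)$ queries.
\end{proof}

\end{document}
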